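\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\T{\mathbb T}
\def\P{\mathbb P}
\def\PP{\mathcal P}
\def\e{\varepsilon}
\def\g{\gamma}
\def\G{\Gamma}
\def\d{\mathrm d}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp asymptotics for the maximal life times of persistent cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the \v Cech filtration of a Poisson point process on a $d$-dimensional torus of volume $n$. For every feature dimension $1\le k\le d-2$, the maximal life time differs from $(V^{-1}\log n)^{1/d}$ by a term tending to zero, where $V$ is the volume of a horn torus. Our main result describes this term and shows that its sign changes at $k=(d-1)/3$. Above this value it is negative, and we compute its leading constant. This covers loops in three-dimensional space. Below this value it is positive, and we find its order up to a power of $\log\log n$. We also obtain a closed formula for the limit shape of the persistence diagram. The main geometric step is to show that finitely many points of a linked cycle account for almost the whole volume of the extremal tube, with an error of second order.
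\end{abstract}

\maketitle

\section{Introduction}

In topological data analysis, a feature of a point cloud is taken seriously if it lives for a long time. To make this rule quantitative, one has to know how long a feature can live in pure noise. The basic model of noise is the Poisson point process.

The bulk of its persistence diagram obeys a law of large numbers \cite{hst}, but this says nothing about the extreme points. For the ratio of death and birth time, the order of the maximum was found in \cite{bks}, and Bobrowski and Skraba \cite{bs} recently identified the constant. The study of the life time itself, the difference of death and birth time, was begun by Chenavier and Hirsch \cite{ch}. For holes, that is, features of dimension $d-1$, they obtained the leading order of the maximum and a Poisson approximation. Their normalization is implicit, and they asked for a finer analysis. Hirsch, Lundbye and Otto \cite{hlo} stressed that loops in three-dimensional space are not covered, and treated such features when the death times are confined to a sparse regime.

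Here we determine the maximal life time in all dimensions $1\le k\le d-2$ up to an additive error tending to zero, and we analyze that error. No restriction is placed on birth or death times. A long-lived hole needs an empty ball. In contrast, a long-lived $k$-cycle must be linked with an empty tube, and the cheapest such tube is a horn torus. Beyond the leading order, two effects compete. An early birth requires an unlikely concentration of points along a $k$-sphere, which shortens the maximal life time. On the other hand, the tube can be bent in many ways at little cost, which lengthens it. Theorem \ref{max_thm} shows that the first effect wins if $3k>d-1$ and the second if $3k<d-1$. Theorem \ref{shape_thm} gives the explicit limit shape of the whole diagram.

The leading order rests on a tube version of Gehring's link problem \cite{bosi,gage}. This inequality, Proposition \ref{tube_prop}(i), is not new: Gromov \cite{gr17} indicated how to derive it from the waist inequality and a theorem of Csik\'os. We include a proof because we need its intermediate steps. The new geometric input is the finite version in Proposition \ref{tube_prop}(ii), which bounds the entropy of the tubes. The cost of an early birth is computed from a point-counting inequality of \cite{bs}.

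Section \ref{mod_sec} states the results. Section \ref{link_sec} translates features into linked cycles and formulates Proposition \ref{tube_prop}. The theorems are derived from it in Section \ref{scal_sec}, and it is proved in Section \ref{prop_sec}. Two auxiliary lemmas are in the appendix.

\section{Model and main results}\label{mod_sec}

Let $d\ge2$, and let $\PP$ be a Poisson point process of intensity 1 on the flat torus $\T_n:=\R^d/n^{1/d}\Z^d$. We write $B_r(A)$ for the closed $r$-neighborhood of a set or point $A$, $|A|$ for volume, and $\kappa_d$ for the volume of the unit ball. The \v Cech filtration is represented by the sets $B_r(\PP)$, $r\ge0$. Homology and cohomology have coefficients in $\Z/2$. A \emph{feature} of dimension $k$ is a bounded interval $[b,t)$ in the barcode of $r\mapsto H_k(B_r(\PP))$. It has \emph{birth time} $b$, \emph{death time} $t$ and \emph{life time} $t-b$. The unbounded intervals record the homology of the torus and are ignored. An event holds \emph{whp} if its probability tends to 1 as $n\to\infty$. The letters $c,C$ denote positive constants that may change from line to line.

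Put $m:=d-1-k$, and let $S^m$ be the unit sphere of the first factor of $\R^d=\R^{m+1}\times\R^k$. The results are expressed through the tube volumes
$$v(\rho,t):=|B_t(\rho S^m)|.$$
Polar coordinates give the volume of the horn torus,
$$V:=v(1,1)=2^d\kappa_d\,\frac{\Gamma(d-k/2)\,\Gamma(d/2)}{\Gamma((d-k)/2)\,\Gamma(d)}.$$
The least number of balls of radius $r$, centered on the unit $k$-sphere, that cover this sphere is asymptotic to $a_kr^{-k}$ as $r\to0$, for a constant $a_k>0$; see \cite[Theorem 4.2]{bs}. For instance, $a_1=\pi$. We set
$$\g_n:=\Big(\frac{\log n}V\Big)^{1/d},\qquad \beta_n:=\Big(\frac{\log\g_n}{\g_n^m}\Big)^{\frac1{k+1}},\qquad \alpha_n:=\g_n^{-\frac{m+2k}{m+2}},\qquad u_*:=\Big(\frac{k\,m\,a_k}{(k+1)V}\Big)^{\frac1{k+1}}.$$
Let $L_n$ be the maximal life time of a $k$-dimensional feature, and let $b_n$ be the birth time of a feature attaining it.

\begin{theorem}[Maximal life times]\label{max_thm}
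Let $1\le k\le d-2$. Then $L_n-\g_n\to0$ in probability. More precisely, the following holds.
\begin{enumerate}
\item[(i)] If $3k>d-1$, then, in probability,
$$\frac{L_n-\g_n}{\beta_n}\to-\frac{k+1}k\,u_*\qquad\text{and}\qquad\frac{b_n}{\beta_n}\to u_*.$$
\item[(ii)] If $3k<d-1$, then whp
$$c\,\alpha_n\le L_n-\g_n\le C\alpha_n(\log\g_n)^{2/(m+2)}.$$
\item[(iii)] If $3k=d-1$, then $|L_n-\g_n|\le C\beta_n$ whp.
\end{enumerate}
\end{theorem}

\begin{corollary}[Loops in space]
Let $d=3$ and $k=1$. Then $\g_n=(\log n/(2\pi^2))^{1/3}$ and, in probability,
$$L_n=\g_n-(1+o(1))\sqrt{\frac{\log\g_n}{\pi\g_n}},\qquad b_n=\Big(\frac12+o(1)\Big)\sqrt{\frac{\log\g_n}{\pi\g_n}}.$$
\end{corollary}
\begin{proof}
Here $m=1$, $V=2\pi^2$ and $u_*=1/(2\sqrt\pi)$.
\end{proof}

The second result locates all extreme features at once, and it includes holes. Put $\lambda_n:=(\log n)^{1/d}$ and
$$D_k:=\big\{(b,t):\ 0\le b\le t,\ v\big(\sqrt{t^2-b^2},\,t\big)\le1\big\}.$$

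\begin{theorem}[Limit shape]\label{shape_thm}
The set of points $(b,t)/\lambda_n$, where $[b,t)$ runs over the $k$-dimensional features, converges in probability in the Hausdorff metric. The limit is $D_k$ if $1\le k\le d-2$, and it is $D_{d-1}\cup\big(\{0\}\times[0,\kappa_d^{-1/d}]\big)$ if $k=d-1$.
\end{theorem}

\begin{remark}
The tip of the additional segment for $k=d-1$ is the scaling of the longest-lived hole found in \cite{ch}. Every $D_k$ meets the diagonal up to $t=\kappa_d^{-1/d}$, in agreement with the threshold for homological connectivity \cite{bob}. The top of its vertical side, $t=V^{-1/d}$, depends on $k$.
\end{remark}

\begin{remark}
Theorem \ref{max_thm} leaves two questions open: whether the logarithmic factor in (ii) can be removed, and the sign of the correction in (iii).
\end{remark}

\section{Linked cycles}\label{link_sec}

Cycles are piecewise linear, and we use the same symbol for a cycle and its image. A \emph{link} is a pair $(\Sigma,\G)$ consisting of a $k$-cycle and an $m$-cycle in $\R^d$ that are disjoint and have odd linking number.

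\begin{proposition}[Tube volumes]\label{tube_prop}
Let $1\le k\le d-2$, and let $(\Sigma,\G)$ be a link with $\dist(\Sigma,\G)\ge\rho>0$.
\begin{enumerate}
\item[(i)] For every $t>0$, we have $|B_t(\G)|\ge v(\rho,t)$.
\item[(ii)] If $\G$ is connected, then for every $N\ge1$ there is a set $S\subset\G$ of at most $N$ points with
$$|B_\rho(S)|\ge\rho^d\big(V-CN^{-2/m}\big),$$
where $C$ depends only on $d$.
\end{enumerate}
\end{proposition}

Part (ii) assumes no bound on the size or regularity of $\G$. Its exponent $2/m$ is responsible for the threshold $(d-1)/3$.

To apply the proposition, let $f:=\dist(\cdot,\PP)$. By Lemma \ref{vac_lem}, for every $\e\in(0,1)$ there is $K=K(\e)$ such that the following event $E_n(\e)$ holds whp.
\begin{enumerate}
\item[(E1)] We have $f\le K\lambda_n$, and all components of $\{f>\e\lambda_n\}$ have diameter at most $K\lambda_n$.
\item[(E2)] If $f\ge r\ge\e\lambda_n$ on a set $A$ of diameter at most $K\lambda_n$, then $|B_{r-\e\lambda_n}(A)|\le(1+\e)\log n$.
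\end{enumerate}
We also use that a convex combination $y=\sum_i\pi_ix_i$ satisfies
\begin{equation}\label{var_eq}
\sum_i\pi_i|x_i-p|^2=|y-p|^2+\sum_i\pi_i|x_i-y|^2\qquad\text{for all }p\in\R^d.
\end{equation}
Finally, for $b\le K\lambda_n$ and large $n$, the set $B_b(\PP)$ deformation retracts onto the alpha complex of radius $b$ \cite{edel}. The simplices of this complex have vertices in $\PP$, and each lies in a ball of radius $b$.

\begin{lemma}[Features yield links]\label{link_lem}
Let $1\le k\le d-2$, let $n$ be large, and assume that $E_n(\e)$ occurs. Let $[b,t)$ be a feature, and let $r\in(b,t)$ with $r\ge\e\lambda_n$. Then there is a connected $m$-cycle $\G\subset\{f>r\}$ of diameter at most $K\lambda_n$ with the following properties.
\begin{enumerate}
\item[(i)] Some $k$-cycle of the alpha complex of radius $b$ has odd intersection number with the cone over $\G$ from one of its points.
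\item[(ii)] A lift of $\G$ to $\R^d$ belongs to a link $(\Sigma,\G)$ with $\dist(\Sigma,\G)\ge\sqrt{r^2-b^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent the feature by a cycle $z$ of the alpha complex of radius $b$. Since $t<\infty$, we have $z=\partial w$ for a chain $w$ in $\T_n$. The class of $w$ in $H_{k+1}(\T_n,B_r(\PP))$ is nonzero, because $z$ does not bound in $B_r(\PP)$. By Lefschetz duality, $w$ has odd intersection number with an $m$-cycle $\G\subset\{f>r\}$. We may take $\G$ connected, and then (E1) bounds its diameter. Since $\G$ bounds its cone, (i) follows.

Lift $w$ periodically, keep the simplices meeting a very large ball around the lift of $\G$, and let $\Sigma$ be the boundary of this finite chain. Then $(\Sigma,\G)$ is a link. A point $y\in\Sigma$ inside the large ball lies in a lifted simplex of $z$. Applying \eqref{var_eq} at the center of a ball of radius $b$ containing this simplex gives $\sum_i\pi_i|x_i-y|^2\le b^2$. Applying it at $p\in\G$ then gives $|y-p|^2\ge r^2-b^2$.
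\end{proof}

\section{Scalings of life times and diagrams}\label{scal_sec}

We start with Theorem \ref{max_thm} and drop the index $n$ from $\g_n,\beta_n,\alpha_n$. Put
$$G:=dV\g^{d-1},\qquad J(u):=u+\frac{u_*^{k+1}}{ku^k},\qquad R:=\g^{\frac{dm}{m+2}}(\log\g)^{\frac2{m+2}}.$$
The function $J$ has its unique minimum $\frac{k+1}ku_*$ at $u_*$. Note that $\g^{dm/(m+2)}=\g^{d-1}\alpha$, and that $3k>d-1$ means $m<2k$. Hence $R=o(G\beta)$ in case (i), $\beta=o(\alpha)$ in case (ii), and $R=O(G\beta)$ in case (iii).

We need the following result of Bobrowski and Skraba \cite[Proposition 4.3]{bs}. \emph{For every $\e>0$ and all sufficiently large $q$, a finite subset of $\R^d$ whose \v Cech filtration has a $k$-dimensional feature with $t/b\ge q$ contains at least $(1-\e)a_kq^k$ points.}

\medskip
\noindent\emph{Proof of Theorem \ref{max_thm}.}

\smallskip
\noindent{\bf Upper bound.} Fix a small $\e>0$, let $\ell=\g+x$ with $|x|\le1$, and put $h:=\g^{-d}$. Tile $\T_n$ by cubes $Q$ of side length between $\g$ and $2\g$, and let $Q^+:=B_{4K\lambda_n}(Q)$. Suppose that $E_n(\e)$ occurs and that a feature has life time larger than $\ell$ and birth time $b\in(s-h,s]$, where $s\in\{h,2h,\dots\}$. Apply Lemma \ref{link_lem} with $r=b+\ell$, and let $Q$ be a cube meeting $\G$. There are $O(n\g^{d+1})$ possible pairs $(Q,s)$. For each of them we identify two unlikely events.

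The first event concerns the empty tube. Put $\rho^2:=\ell^2+2\ell(s-h)\le r^2-b^2$, and take $S$ from Proposition \ref{tube_prop}(ii) with $N:=\lceil(\g^d/\log\g)^{m/(m+2)}\rceil$. Then $B_\rho(S)$ contains no point of $\PP$. Move the points of $S$ to a grid of mesh $h$ in $Q^+$, and reduce the radius by $\sqrt dh$. The new balls are still empty. Their union has lost only bounded volume, since $|B_{a\rho}(S)|\ge a^d|B_\rho(S)|$ for $a\le1$, as one sees by shrinking each Voronoi cell of $S$. Thus the following event $F_{Q,s}$ occurs: some union of at most $N$ such grid balls, of volume at least $V\rho^d-CR$, is empty. There are at most $\g^{CN}\le e^{CR}$ such unions. By convexity,
$$V\rho^d\ge V\ell^d+dV\ell^{d-1}(s-h)\ge\log n+G\big(x+(1-\e)s\big)-C,$$
and therefore
\begin{equation}\label{void_eq}
\P(F_{Q,s})\le n^{-1}\exp\big(CR-G(x+(1-\e)s)\big).
\end{equation}

The second event concerns the birth. Let $s\le K'\beta$, with $K'$ a large constant, and put $M:=\lceil(1-\e)a_k(\g/s)^k\rceil$. Join two points of $\PP$ if their distance is at most $2s$. We claim that the event $F'_{Q,s}$ occurs that a component of this graph has a vertex in $Q^+$ and at least $M$ vertices. Indeed, by Lemma \ref{link_lem}(i), one component carries a cycle of the alpha complex with odd intersection number with the cone over $\G$. This component has a vertex in $Q^+$. Suppose that it has fewer than $M$ vertices. Its diameter is then at most a power of $\g$, so it lifts isometrically to $\R^d$. There the cycle is linked with $\G$ and survives from radius $b$ to radius $r$. Since $r/b\ge\ell/s$, this contradicts the result from \cite{bs}.

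By the Mecke formula \cite[Theorem 4.4]{lp} and Cayley's count of spanning trees, $\P(F'_{Q,s})\le|Q^+|(Cs^d)^{M-1}$. Since $\log(1/s)\ge(\frac m{k+1}-o(1))\log\g$, we obtain, with $u:=s/\beta$,
$$-\log\P(F'_{Q,s})\ge(1-2\e)\,a_k\Big(\frac\g s\Big)^k\frac{dm}{k+1}\log\g=(1-2\e)\,G\beta\,\frac{u_*^{k+1}}{ku^k}.$$
The event $F_{Q,s}$ is decreasing and $F'_{Q,s}$ is increasing. By the Harris inequality \cite[Theorem 20.4]{lp}, the pair $(Q,s)$ arises with probability at most
\begin{equation}\label{up_eq}
n^{-1}\exp\big(CR-G(x+(1-2\e)\beta J(s/\beta))\big).
\end{equation}
If $K'=K'(\e)$ is large, then for $s>K'\beta$ the same bound follows from \eqref{void_eq} alone.

We sum \eqref{up_eq} over $(Q,s)$. Taking for $x$ a large multiple of $R/G$ gives the upper bounds in (ii) and (iii). In case (i), take $x=-(J(u_*)-\eta)\beta$ with $\eta>0$ arbitrary and $\e$ small. This gives $L_n\le\g-(J(u_*)-\eta)\beta$ whp. Moreover, for $\eta>0$ there is $\eta'>0$ such that $J(u)\ge J(u_*)+2\eta'$ whenever $|u-u_*|\ge\eta/2$. Hence, whp, no feature with $|b/\beta-u_*|\ge\eta$ lives longer than $\g-(J(u_*)+\eta')\beta$. Together with the lower bound on $L_n$, this proves the assertion on $b_n$.

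\smallskip
\noindent{\bf Lower bound.} Let $x=O(\alpha+\beta)$, $b:=u_*\beta$ and $t:=\g+x+b$. We build a configuration that forces a feature containing $[b,t)$. Write points of $\R^d$ as $(r\theta,w)$ with $r\ge0$, $\theta\in S^m$ and $w\in\R^k$. For a parameter $\Lambda>0$ chosen below, put
$$\tau^2:=t^2+6\Lambda^2,\qquad\rho:=\tau+2\e b.$$
For a $\Lambda$-Lipschitz map $z\colon S^m\to\R^k$, define
$$\G_z:=\{(\rho\theta,z(\theta)):\theta\in S^m\},\qquad T_z:=\{(r\theta,w):(r-\rho)^2+|w-z(\theta)|^2\le\tau^2\}.$$
We claim that $B_t(\G_z)\subset T_z$. If $(r\theta,w)\in B_t(\G_z)$, then for some $\theta'$ the numbers $s:=|\theta-\theta'|\le2$ and $q:=|w-z(\theta')|$ satisfy $(r-\rho)^2+r\rho s^2+q^2\le t^2$. In particular, $q^2\le2r\rho$, so that
$$|w-z(\theta)|^2\le q^2+2q\Lambda s+\Lambda^2s^2\le q^2+r\rho s^2+6\Lambda^2.$$
This proves the claim. The part of $T_z$ lying over any given set of directions $\theta$ has a volume that does not depend on $z$. In particular, $|T_z|=|T_0|\le V\rho^d$.

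Fix $\theta_0\in S^m$ and a unit vector $e\in\R^k$. For small $\delta$, place $N\ge c\delta^{-m}$ disjoint caps of radius $\delta$, with centers $\theta_1,\dots,\theta_N$, in the hemisphere $\langle\theta,\theta_0\rangle<0$. Let $\mathcal Z$ consist of the $2^N$ sums of subsets of the bumps $z_i(\theta):=\Lambda(\delta-|\theta-\theta_i|)_+e$. As long as $\Lambda\delta\le\tau$, we have $|T_{z_i}\setminus T_0|\ge c\g^{d-1}\Lambda\delta^{m+1}$. We take $\Lambda:=C_1\g^{1-d}\delta^{-m-1}$, with $C_1$ so large that this is at least $\log2$. The sectors over different caps are independent. Hence
$$\P(T_z\cap\PP=\varnothing\text{ for some }z\in\mathcal Z)=e^{-|T_0|}\prod_{i\le N}\big(2-e^{-|T_{z_i}\setminus T_0|}\big)\ge e^{-V\rho^d}(3/2)^N.$$
The contribution of $\Lambda$ to $V\rho^d$ is at most $C\g^{d-2}\Lambda^2=CC_1^2\delta^{-m}/(\g^d\delta^{m+2})$. We choose $\delta:=C_2\g^{-d/(m+2)}$, with $C_2$ so large that this is at most $\frac N2\log\frac32$. Then $\Lambda\delta=o(\g)$, and the last probability is at least
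$$n^{-1}\exp\big(cG\alpha-G(x+(1+3\e)b)\big).$$

Let $\Sigma$ be the $k$-sphere of radius $\rho$ around $(\rho\theta_0,0)$ in $\R\theta_0\times\R^k$. As in \cite{bks,bs}, we place points along an efficient covering. Cover $\Sigma$ by $(a_k+o(1))(\rho/((1-\e)b))^k$ balls of radius $(1-\e)b$ centered on $\Sigma$, and require a point of $\PP$ within distance $\e b$ of each center. Then $\Sigma\subset B_b(\PP)$. By the Harris inequality, this requirement is met with probability at least $\exp(-(1+C\e)G\beta u_*/k)$.

The requirement is independent of the previous event, because $B_{\e b}(\Sigma)$ avoids all $T_z$, $z\in\mathcal Z$. To see this, let $(r\theta,w)\in B_{\e b}(\Sigma)$. If $\langle\theta,\theta_0\rangle<0$, then $r\le\e b$ and so $\rho-r>\tau$. Otherwise $z(\theta)=0$, and the point has distance at least $\rho-\e b>\tau$ from $\rho S^m$.

The sphere $\Sigma$ bounds a disk crossing $\G_z$ once, and $\G_z$ bounds in the torus. Thus $\Sigma$ does not bound in $\T_n\setminus\G_z$. If both events occur, then $\Sigma$ is present at radius $b$ and nontrivial at radius $t$. It is trivial in $\T_n$, so there is a feature with life time at least $\g+x$. The configuration has diameter $O(\g)$ and probability at least
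$$n^{-1}\exp\big(cG\alpha-G(x+(J(u_*)+C\e)\beta)\big),$$
with $c,C$ independent of $\e$. There is room for at least a constant times $n/\g^d$ independent copies. In cases (i) and (iii), take $x=-(J(u_*)+2C\e)\beta$. In case (ii), take $x=c\alpha/2$. The expected number of successful copies then tends to infinity, so whp there is one. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{shape_thm}.} We measure lengths in units of $\lambda_n$, so that $\PP$ has intensity $\log n$.

\smallskip
\noindent{\bf No features outside the limit set.} Assume $E_n(\e)$, and consider a feature $[b,t)$ with $t>2\e$. Since $\max f\ge t$, condition (E2) gives $\kappa_d(t-\e)^d\le1+\e$. If $k\le d-2$, we combine Lemma \ref{link_lem}, Proposition \ref{tube_prop}(i) and (E2), and let $r\uparrow t$. This gives
\begin{equation}\label{shape_eq}
v\big(\sqrt{t^2-b^2},\,t-\e\big)\le1+\e.
\end{equation}
Let $k=d-1$ and $b>\e$. By duality and the elder rule, there are two points of $\{f\ge t\}$ lying in the same component of $\{f\ge b\}$ but in different components of $\{f>b\}$. Their distance $2\rho$ is at most $K$ by (E1). On the segment between them, $f^2\ge t^2-\rho^2$ by \eqref{var_eq}, and somewhere $f\le b$. Hence $\rho\ge\sqrt{t^2-b^2}$, and (E2) gives \eqref{shape_eq} again. Since $\e$ is arbitrary and $v$ is continuous, whp all features lie in any given neighborhood of the limit set.

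\smallskip
\noindent{\bf Features near every point of the limit set.} The points with $0<b<t$ and $v(\rho,t)<1$, where $\rho:=\sqrt{t^2-b^2}$, are dense in $D_k$. Fix such a point. Let $U$ be the open $t$-neighborhood of $\rho S^m$, and let $W$ be a closed ball containing $\overline U$ in its interior. With probability $(1-o(1))n^{-v(\rho,t)}$, the set $U$ is empty and $\PP$ is $\e$-dense in $W\setminus U$. So this happens whp in one of the $cn/\log n$ disjoint translates of $W$. Then $X:=\PP\cup(W\setminus U)$ is within Hausdorff distance $\e$ of $\PP$. By the stability theorem \cite{ceh}, it suffices to show that $[b,t)$ is a feature of $X$.

Let $f_X:=\dist(\cdot,X)$. By the long exact sequence of a pair and Lefschetz duality, the features of $X$ form the barcode of
$$s\mapsto\operatorname{coker}\big(H^m(\T_n)\to H^m(\{f_X>s\})\big).$$
The set $U_s:=U\cap\{f_X>s\}$ is open and closed in $\{f_X>s\}$. Its sections parallel to $\R^k$ are centered balls, so it retracts to its trace on $\R^{m+1}$. There $f_X(r\theta,0)$ equals $\sqrt{r^2+b^2}$ for $r\le\rho$, and $t+\rho-r$ for $\rho\le r\le\rho+t$. Hence $U_s$ is contractible for $s<b$, homotopy equivalent to $S^m$ for $b\le s<t$, and empty for $s\ge t$. If $m\ge1$, the classes of the torus vanish on $U_s$, so $[b,t)$ is a direct summand of the cokernel. If $m=0$, passing to the cokernel deletes only one interval, and that interval starts at 0. So $[b,t)$ remains.

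Finally, let $k=d-1$ and $\kappa_dt^d<1$. Take for $U$ a ball of radius $t$, and modify $\PP$ in two successful translates. This produces two intervals $[0,t)$, of which at most one is deleted. \qed

\section{Proof of Proposition \ref{tube_prop}}\label{prop_sec}

By scaling, we may assume $\rho=1$. We cut space into thin cones with apex on $\Sigma$, following the proof of the waist inequality by Gromov \cite{gr03} and Memarian \cite{mem}. Retaining a single piece at each cut is as in the localization lemma of \cite{ls}. Equivariant powers of cohomology classes were applied to waists in \cite{kv}.

Let $\sigma$ be the uniform distribution on $S^{d-1}$. A \emph{cone} $P$ is closed and convex, with apex 0 and nonempty interior. Cones are metrized by the Hausdorff distance between the sets $P\cap B_1(0)$. Let $\mu_P$ be Lebesgue measure on $P$ divided by $\sigma(P)$. A \emph{pancake} is a vague limit of such measures that is supported in a linear subspace of dimension at most $k+1$. In polar coordinates, each of these measures $\mu$ is the product of a probability measure $\sigma_\mu$ on $S^{d-1}$ and $d\kappa_ds^{d-1}\d s$. For unit vectors $o$,
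$$\mu(B_t(o))=\int\varphi_t(\langle u,o\rangle)\,\sigma_\mu(\d u),\qquad\varphi_t(h):=d\kappa_d\int_0^\infty\mathbf 1\{s^2-2sh+1\le t^2\}\,s^{d-1}\d s.$$
The function $\varphi_t$ is continuous and nondecreasing, and $\varphi_1(h)=\kappa_d(2h_+)^d$. Given $t$, a \emph{center} of $\mu$ is a unit vector in $\supp\mu$ that maximizes $\mu(B_t(o))$ among all unit vectors $o$. The properties of pancakes that we need are collected in Lemma \ref{pan_lem}.

\begin{lemma}[Localization]\label{loc_lem}
Let $t>0$, let $(\Sigma,\G)$ be a link, and let $g\colon\Sigma\times S^{d-1}\to\R$ be continuous. There are $p\in\Sigma$, a pancake $\mu$ and a center $o$ of $\mu$ such that the ray $p+\R_+o$ meets $\G$ and
$$\int g(p,\cdot)\,\d\sigma_\mu\le\int g(p,\cdot)\,\d\sigma.$$
\end{lemma}
\begin{proof}
Subtracting a function of $p$, we may assume that the right-hand side is always zero. Fix $\eta>0$. Let $\omega\in H^k(\R^d\setminus\G)$ be the class given by the linking number with $\G$. An \emph{admissible family} is a continuous map $y\mapsto(p(y),P(y))$ from a metrizable space $Y$ to pairs of a point of $\Sigma$ and a cone, such that $p^*\omega\ne0$ and
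\begin{equation}\label{good_eq}
\int_{P(y)}g(p(y),\cdot)\,\d\sigma<\eta\,\sigma(P(y))\qquad\text{for all }y\in Y.
\end{equation}
We start with $Y=\Sigma$, $p(y)=y$ and $P(y)=\R^d$, and write $\omega$ also for its pullbacks.

\smallskip
\noindent{\bf One cut.} Let $L$ be a subspace of dimension $k+2$, with unit sphere $S_L$. For $(y,\theta)\in X:=Y\times S_L$, put $P'(y,\theta):=P(y)\cap\{\langle\theta,\cdot\rangle\ge0\}$. Let $Y'\subset X$ be the open set on which $\frac13<\sigma(P')/\sigma(P)<\frac23$ and $P'$ satisfies \eqref{good_eq}. We claim that $(p,P')$ is an admissible family on $Y'$.

Let $\iota(y,\theta):=(y,-\theta)$ and $Z:=\{\sigma(P')\ne\sigma(P)/2\}$. If $P$ is bisected, then one half satisfies \eqref{good_eq}. Thus $X=Y'\cup\iota Y'\cup Z$. We have $X/\iota=Y\times\R\mathrm P^{k+1}$. The generator $\zeta$ of $H^1(\R\mathrm P^{k+1})$ vanishes on $Z/\iota$, since the double cover is trivial there.

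Suppose that $\omega$ vanishes on $Y'$, so that it lifts to $H^k(X,Y')$. The equivariant external square of the lift is a class relative to $(Y'\times X)\cup(X\times Y')$. Pulling it back by $x\mapsto(x,\iota x)$ gives a class on $X/\iota$ that vanishes on $(Y'\cup\iota Y')/\iota$. Since $\omega$ comes from $Y$, this class is $\sum_{i\le k}\mathrm{Sq}^i(\omega)\zeta^{k-i}$, by the construction of the Steenrod squares \cite[Section 4.L]{hat}. The two open sets cover $X/\iota$, and therefore
$$\sum_{i=0}^k\mathrm{Sq}^i(\omega)\,\zeta^{k+1-i}=0.$$
By the K\"unneth formula, the coefficient $\omega$ of $\zeta^{k+1}$ vanishes on $Y$. This contradiction proves the claim.

\smallskip
\noindent{\bf Many cuts.} Let $A:=P\cap B_1(0)$, and let $A_L$ be its projection to $L$. Every fiber of the projection has volume at most $2^d|A|/|A_L|$, because $A$ contains the Minkowski average of itself and that fiber. A cut along $L$ removes whole fibers and at least a third of $|A|$. It therefore multiplies $|A_L|$ by at most $1-2^{-d}/3$. We cut repeatedly along each member of a finite $\eta$-net of subspaces $L$. This yields an admissible family with $|A_L|\le\eta$ for all its cones and all $L$ in the net.

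\smallskip
\noindent{\bf Hitting $\G$.} The function $o\mapsto\mu_P(B_t(o))$ is quasi-concave on $\R^d$ by the Brunn--Minkowski inequality. It does not decrease when $o$ is replaced by its nearest point in $P$, nor when a vector of $P$ is added to $o$. In particular, its maximum over unit vectors is attained in $P$. Locally in $y$, we can thus choose a constant unit vector in the interior of $P(y)$ that comes within $\eta$ of the maximum. We glue these choices by a partition of unity and normalize. By the properties just listed, this gives a continuous unit vector $o(y)\in P(y)$ that is still within $\eta$ of the maximum.

Suppose that all rays $p(y)+\R_+o(y)$ miss $\G$. Then $p$ is homotopic in $\R^d\setminus\G$ to a map into the complement of a large ball. This forces $p^*\omega=0$, because $1\le k\le d-2$. So one of the rays meets $\G$.

Now let $\eta\to0$, and pass to a subsequential limit of the corresponding $p$, $o$, $A$ and $\mu_P$. All $(k+2)$-dimensional projections of the limit of $A$ have volume zero, so the limit measure is a pancake. By Lemma \ref{pan_lem}(ii), the limit of $o$ is a center.
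\end{proof}

\begin{proof}[Proof of Proposition \ref{tube_prop}(i)]
For $p\in\Sigma$, let $\G^p:=\{(x-p)/|x-p|:x\in\G\}$ and $h_p(u):=\max_{e\in\G^p}\langle u,e\rangle$. We have $|B_t(\G^p)|\le|B_t(\G)|$. Indeed, by approximation it suffices to consider finitely many points $p+r_ie_i\in\G$, with $r_i\ge1$ and distinct unit vectors $e_i$. The Voronoi cell $P_i$ of $e_i$ is a cone containing $e_i$. So translation by $(r_i-1)e_i$ maps $P_i\cap B_t(e_i)$ into $P_i\cap B_t(r_ie_i)$, and we sum over $i$.

Apply Lemma \ref{loc_lem} to $g(p,u):=\varphi_t(h_p(u))$. Then $o\in\G^p$, and Lemma \ref{pan_lem}(iii) gives
\begin{equation}\label{chain_eq}
v(1,t)\le\mu(B_t(o))\le\int\varphi_t(h_p)\,\d\sigma_\mu\le\int\varphi_t(h_p)\,\d\sigma=|B_t(\G^p)|\le|B_t(\G)|.
\end{equation}
This is the assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tube_prop}(ii)]
Let $t=1$. If the assertion fails, there are integers $N_j$ and links $(\Sigma_j,\G_j)$, with $\G_j$ connected and $\dist(\Sigma_j,\G_j)\ge1$, such that
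\begin{equation}\label{contra_eq}
|B_1(S)|<V-jN_j^{-2/m}\qquad\text{for all }S\subset\G_j\text{ with }\#S\le N_j.
\end{equation}
Then $N_j\to\infty$. The diameters of the $\G_j$ are bounded, since otherwise $\G_j$ would contain the centers of many disjoint unit balls. So $\G_j$ contains an $o(1)$-dense set of at most $N_j$ points, and $|B_1(\G_j)|\le V+o(1)$. We pass to subsequences without further mention.

\smallskip
\noindent{\bf The cycles become round.} Apply \eqref{chain_eq} to $\G_j$, and translate the apex to 0. All terms tend to $V$. The sets $\G_j$ stay bounded, since otherwise $\G_j^0$ would shrink to a point and $|B_1(\G_j^0)|\to\kappa_d<V$. Hence $\G_j$ converges to a compact set $\G$ outside the open unit ball, the pancakes and centers converge, and \eqref{chain_eq} holds with equality in the limit.

By Lemma \ref{pan_lem}(iii), the support of the limit pancake is a half-space $\R_+o+W$, with $W\perp o$ a subspace of dimension $k$. Equality in the second step of \eqref{chain_eq} gives $h_0(u)_+=\langle u,o\rangle$ for unit vectors $u$ in this half-space. Thus $h_0\le0$ on the unit sphere of $W$, which means $\G\subset W^\perp$. After a rotation, $W^\perp=\R^{m+1}$. Since $|B_1(\G^0)|=V$, the closed set $\G^0$ is all of $S^m$.

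Let $r(\theta):=\max\{r:r\theta\in\G\}\ge1$. In the half-space $H_\theta:=\R_+\theta\times\R^k$, the set $B_1(\G)$ contains the unit ball around $r(\theta)\theta$. The volume element on $H_\theta$ carries the strictly increasing weight $r^m$. So $|B_1(\G)|=V$ forces $r(\theta)=1$ almost everywhere, and $S^m\subset\G$. Any further point of $\G$ would add volume outside $B_2(0)$. Hence $\G=S^m$.

\smallskip
\noindent{\bf A cycle with few vertices.} For large $j$, the tube $B_{1/4}(S^m)$ contains $\G_j$ and avoids $\Sigma_j$. The linking number is odd, so $\G_j$ is homologous to $S^m$ in this tube. In particular, it meets every $H_\theta$. Triangulate $S^m$ with at most $N_j$ vertices and mesh $\delta_j\le CN_j^{-1/m}$. For each vertex $\theta$, choose a point of $\G_j\cap H_\theta$. These points form a set $S_j$, and linear interpolation gives a cycle $\G_j'$ that tends uniformly to $S^m$. Thus $(\Sigma_j,\G_j')$ is a link.

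Apply Lemma \ref{loc_lem} to this link and the continuous function
$$g(p,u):=d\kappa_d\int_0^\infty\mathbf 1\{p+su\in B_1(S_j)\}\,s^{d-1}\d s.$$
We obtain $p_j\in\Sigma_j$, a pancake $\mu_j$ with center $o_j$, and a point $y_j=p_j+s_jo_j\in\G_j'$. By \eqref{contra_eq},
\begin{equation}\label{small_eq}
\mu_j(B_1(S_j)-p_j)\le|B_1(S_j)|<V-jN_j^{-2/m}.
\end{equation}
Among the vertices of a simplex of $\G_j'$ containing $y_j$, let $x_j$ be farthest from $y_j$. Put $\Delta_j:=|x_j-y_j|\to0$ and $r_j:=(1-\Delta_j^2)^{1/2}$. All these vertices have distance at least 1 from $p_j$. So \eqref{var_eq} gives $s_j\ge r_j$, and it also gives $B_{r_j}(y_j)\subset B_1(S_j)$. By Lemma \ref{pan_lem}(i) and (iii),
\begin{equation}\label{loss_eq}
\mu_j(B_{r_j}(y_j)-p_j)\ge\mu_j(B_{r_j}(r_jo_j))=r_j^d\,\mu_j(B_1(o_j))\ge V-C\Delta_j^2.
\end{equation}
Comparing with \eqref{small_eq}, we find $\Delta_j/\delta_j\to\infty$. It remains to show that such a long simplex gains more volume than it loses.

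\smallskip
\noindent{\bf The pancakes become normal to $S^m$.} By \eqref{small_eq} and \eqref{loss_eq}, $\mu_j(B_1(o_j))\to V$. So the limit $\mu$ has a density proportional to $\langle o,\cdot\rangle_+^m$ on a subspace $E$ of dimension $k+1$, where $o=\lim o_j$. The function $s\mapsto\mu(B_1(so))$ is strictly increasing for $s\ge0$, so \eqref{small_eq} and Lemma \ref{pan_lem}(i) imply $s_j\to1$. Thus $p_j\to p$ and $y_j\to y=p+o\in S^m$.

In the limit, \eqref{small_eq} shows that the open unit neighborhood of $S^m-p$ has $\mu$-measure at most $V=\mu(B_1(o))$. Consequently, this neighborhood contains no point of $E\cap\{\langle o,\cdot\rangle>0\}$ outside $B_1(o)$. It follows that $\dist(y+e,S^m)\ge1$ for every unit vector $e\in E$. So $y$ is a nearest point to $y+e$ on $S^m$, and $e$ is normal to $S^m$ at $y$. By dimension, $E$ is the normal space $\R y\times\R^k$.

\smallskip
\noindent{\bf The gain.} The points $x_j$ and $y_j$ lie within $C\delta_j$ of a subspace $\R\theta_j\times\R^k$ with $\theta_j\to y$. Since $\delta_j=o(\Delta_j)$, the vectors $e_j:=(x_j-y_j)/\Delta_j$ converge to a unit vector $e\in E$. As $\dim E\ge2$, there is a closed cap in the unit sphere of $E$ that avoids $-o$ and on which $\langle\cdot,e\rangle\ge\frac12$. Move this cap to the span of $\supp\mu_j$ by rotations tending to the identity. For large $j$, for $\nu$ in the moved cap and for $1<s<1+\Delta_j/4$, we have $|s\nu-\Delta_je_j|<1$. That is,
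$$y_j+s\nu\in B_1(x_j)\setminus B_1(y_j).$$
These points fill a set of $(k+1)$-dimensional volume at least $c\Delta_j$. The $m$th roots of the densities of the $\mu_j$ are concave on their supports. After the same rotations, they therefore converge locally uniformly on $E\cap\{\langle o,\cdot\rangle>0\}$. In particular, the densities are bounded below at the points $y_j+s\nu-p_j$. Together with \eqref{loss_eq}, this gives
$$\mu_j(B_1(S_j)-p_j)\ge V-C\Delta_j^2+c\Delta_j>V$$
for large $j$, contradicting \eqref{small_eq}.
\end{proof}

\appendix

\section{Vacant regions}

\begin{lemma}[$E_n(\e)$ is likely]\label{vac_lem}
For every $\e\in(0,1)$ there is $K$ such that {\rm(E1)} and {\rm(E2)} hold whp.
\end{lemma}
\begin{proof}
Tile $\T_n$ by congruent cubes with diameter in $(\e\lambda_n/4,\e\lambda_n/2)$. For fixed $K$, there are $O(n)$ unions of cubes with diameter at most $4K\lambda_n$. So whp none of those with volume above $(1+\e)\log n$ is empty. Assume this, and let $f\ge r$ on a set $A$ of diameter at most $K\lambda_n$, where $\e\lambda_n\le r\le K\lambda_n$. The cubes meeting $B_{r-\e\lambda_n/2}(A)$ are empty, so
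$$|B_{r-\e\lambda_n/2}(A)|\le(1+\e)\log n.$$
For large $K$, this is impossible if $A$ is a point and $r=K\lambda_n$. It is also impossible if $A$ is a path of diameter $K\lambda_n$ and $r=\e\lambda_n$. This gives (E1), and then (E2).
\end{proof}

\section{Volumes of balls in pancakes}

The inequality in part (iii) is the basic estimate of \cite{gr03,mem}. We repeat the argument to extract the case of equality.

\begin{lemma}[Pancakes]\label{pan_lem}
Let $\mu$ be a pancake whose support spans a subspace $E$ of dimension $l\le k+1$.
\begin{enumerate}
\item[(i)] The support is convex, and $\mu$ has a density $\psi^{d-l}$ on $E$, where $\psi$ is concave and $1$-homogeneous on the support. In particular, $\mu(A+y)\ge\mu(A)$ for Borel sets $A$ and $y\in\supp\mu$.
\item[(ii)] Let $\mu_j\to\mu$, where each $\mu_j$ is a pancake or of the form $\mu_P$. Then every limit of unit vectors $o_j\in\supp\mu_j$ lies in $\supp\mu$. Hence the pairs of a pancake and a center form a compact set.
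\item[(iii)] If $o$ is a center, then $\mu(B_t(o))\ge v(1,t)$. If $t=1$ and equality holds, then $l=k+1$ and the density is proportional to $\langle o,\cdot\rangle_+^m$ on all of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The restriction of $\mu_P$ to a ball is $1/d$-concave by the Brunn--Minkowski inequality. By \cite{bor1,bor2}, this property passes to weak limits, and a $1/d$-concave measure with $l$-dimensional support has a density whose $(d-l)$th root is concave on the support. Homogeneity follows from $\mu(sA)=s^d\mu(A)$. A concave homogeneous function is superadditive, which gives the last claim. We take $\psi$ upper semicontinuous and zero off the support.

(ii) For $s\le1$, concavity gives $\mu_j(B_{2s}(o_j))\ge s^d\mu_j(B_2(o_j))\ge s^d\kappa_d$. This passes to the limit.

(iii) Let $o'$ maximize $\psi$ on the unit sphere, and normalize $\psi(o')=1$. For $x$ in the support,
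$$1+s\psi(x)\le\psi(o'+sx)\le|o'+sx|.$$
Letting $s\downarrow0$ gives $\psi(x)\le\langle o',x\rangle$. Let $w$ be a unit vector in $W:=E\cap o'^\perp$. The function $s\mapsto\psi(o'+sw)$ is concave on its support and maximal at 0. Hence it is nonincreasing on $[0,\infty)$.

If $l=1$, then $\sigma_\mu$ is a point mass and the inequality is clear; it is strict for $t=1$. Otherwise, under $\sigma_\mu$ the angle $\chi\in[0,\pi/2]$ between $u$ and $o'$ has a density proportional to
$$\Big(\cot^{k+1-l}\chi\int\psi(o'+w\tan\chi)^{d-l}\,\d w\Big)\cos^m\chi\,\sin^{k-1}\chi.$$
The factor in parentheses is nonincreasing. The remaining factor is, up to normalization, the density of the angle between a uniform direction and $S^m$. Under the latter law, $\varphi_t(\cos\chi)$ has mean $v(1,t)$. Chebyshev's association inequality yields $\mu(B_t(o))\ge\mu(B_t(o'))\ge v(1,t)$.

For $t=1$, the function $\varphi_1(\cos\chi)$ is strictly decreasing. So equality forces the factor in parentheses to be constant. Then $l=k+1$, the support is $\R_+o'+W'$ for a convex set $W'\subset W$ invariant under dilations, and $\psi=\langle o',\cdot\rangle$ on it. If $W'\ne W$, there is a unit vector $e\in W$ with $\langle e,\cdot\rangle\ge0$ on $W'$. Tilting $o'$ towards $e$ then strictly increases $\int\langle u,o'\rangle_+^d\,\sigma_\mu(\d u)$, which contradicts equality. So $W'=W$. Finally, by H\"older's inequality, the integral of $\langle u,o\rangle_+^d\langle u,o'\rangle_+^m$ over the unit sphere of $E$ is maximal only for $o=o'$.
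\end{proof}

\end{document}
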